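# On gluing model structures along arbitrary functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagne and Melliès determined when model structures on the basis and on the fibers of a Grothendieck bifibration $p:\mathcal E\to\mathcal B$ glue into a model structure on $\mathcal E$. We remove the hypothesis on $p$. For an arbitrary functor, we give five independent conditions which are necessary and sufficient for the existence of a gluing in which fillers and factorizations lift from the basis. This lifting property is automatic for bifibrations. We prove that no first-order criterion exists without it. We also sharpen the original theorem: over a model category, the Beck–Chevalley condition need only be tested on retractions and on one square per object. As an application, we construct Reedy model structures without completeness assumptions.

## 1 Introduction

A *gluing datum* is a functor $p:\mathcal E\to\mathcal B$ with a model structure on $\mathcal B$ and one on each fiber $\mathcal E_A$. A *gluing* is a model structure on $\mathcal E$ which restricts to the given one on each fiber, and for which $p$ preserves cofibrations, weak equivalences and fibrations. This paper studies the existence of gluings.

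**The case of bifibrations.** When $p$ is a bifibration, each map $u$ of $\mathcal B$ induces an adjunction $u_!\dashv u^*$ between fibers. Call a functor *homotopically conservative* if it preserves and reflects weak equivalences.

**Theorem** (Cagne–Melliès [CM, §3 and Theorem 4.2]). *Suppose that $p$ is a bifibration and that all the adjunctions $u_!\dashv u^*$ are Quillen. There is at most one gluing, and it exists if and only if the following hold.*

- **(hCon′)** *For each acyclic cofibration $u$ and acyclic fibration $v$ of $\mathcal B$, the functors $u_!$ and $v^*$ are homotopically conservative.*
- **(hBC′)** *If $uv=v'u'$, with $u,u'$ acyclic cofibrations and $v,v'$ acyclic fibrations, the mate $u'_!v^*\to v'^*u_!$ is pointwise a weak equivalence.*

The bifibration hypothesis is a completeness assumption on $p$. For example, the codomain functor of a category $\mathcal M$ is a bifibration only if $\mathcal M$ has all pullbacks. This excludes many model structures on exact categories.

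**Relative gluings.** For a general functor, gluings are not unique (§6.2). The missing requirement is that fillers and factorizations chosen in $\mathcal B$ can be lifted to $\mathcal E$. We call such gluings *relative* (Definition 3.1). Every gluing along a bifibration is relative.

**A Grothendieck construction for arbitrary functors.** We solve the following problem.

*A. Hypothesis.* We are given a gluing datum. Nothing is assumed of $p$, and no limits or colimits are required.

*B. Resolution.* There is at most one relative gluing, and Theorem 4.1 characterizes its existence by five conditions. Three of them generalize those of Cagne and Melliès. The other two hold in every bifibration.

It follows that the criterion (hCon′) and (hBC′) remains valid when one can only push along cofibrations and pull along fibrations (Corollary 4.5). The proof also decides the existence of a gluing, relative or not, for every Grothendieck fibration or opfibration (Theorem 4.6). For arbitrary functors our theorem concerns relative gluings only. Some restriction is unavoidable: no first-order condition characterizes the existence of an unrestricted gluing, even among isofibrations (Theorem 6.3).

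**Fewer squares.** Our second result strengthens the theorem for bifibrations themselves. When $\mathcal B$ is a model category, it suffices to test the retractions of $\mathcal B$, together with one cofibrant and one fibrant replacement of each object (Theorem 5.1). If every object of $\mathcal B$ is fibrant or cofibrant, retractions are the only squares left in (hBC′). If every object is both, (hCon′) is redundant as well.

### 1.1 Related works

Sufficient conditions for gluing along a bifibration were found by Roig [Ro], Stanculescu [St], and Harpaz and Prasma [HP]. The theorem of [CM] contains them and is the closest earlier result. We borrow its strategy, which is to construct the weak factorization systems first, and then to show that weak equivalences can be tested on any factorization. Cagne and Melliès point out in [CM, §5.3] that the essential operations are pushing along cofibrations and pulling along fibrations. Corollary 4.5 makes this observation a theorem.

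The two axioms for a relative gluing are taken from the relative model categories of [HP, §5], without the completeness axiom. Our condition (Cnd) is a fragment of the Giraud–Conduché condition [Co]. Lemma 3.4 extends Stanculescu's lemma from bifibrations to arbitrary functors.

Balzin [Ba] uses functors with partial lifts for a different purpose, namely model structures on categories of sections. Sattler [Sa] gives a sufficient criterion for two weak factorization systems to form a model structure, with no basis category involved.

**Plan of the paper.** Section 2 fixes notation. Section 3 introduces relative gluings and constructs their weak factorization systems. Section 4 proves the main theorem, and Section 5 reduces its conditions over a model category. Section 6 treats Reedy structures, the sharpness of the results, and the comparison with [HP].

**Convention.** A statement about *left* and *right* maps is to be read twice: once for cofibrations and acyclic fibrations, and once for acyclic cofibrations and fibrations. Categories are small in a suitable universe.

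## 2 Liminaries

### 2.1 Model structures

As in [CM], a *model structure* is a triple $(\mathfrak C,\mathfrak W,\mathfrak F)$ such that $\mathfrak W$ satisfies 2-out-of-3 and both $(\mathfrak C,\mathfrak W\cap\mathfrak F)$ and $(\mathfrak C\cap\mathfrak W,\mathfrak F)$ are weak factorization systems. A *model category* also has finite limits and colimits. In the *trivial* structure, $\mathfrak W$ consists of the isomorphisms, while $\mathfrak C$ and $\mathfrak F$ contain all maps.

We use two known facts.

- **(F1)** Let $\mathfrak L,\mathfrak R$ be classes closed under retracts. If $\mathfrak L$ lifts against $\mathfrak R$ and every map lies in $\mathfrak R\circ\mathfrak L$, they form a weak factorization system. This is the retract argument.
- **(F2)** Let $(\mathfrak L_1,\mathfrak R_1)$ and $(\mathfrak L_2,\mathfrak R_2)$ be weak factorization systems with $\mathfrak L_1\subseteq\mathfrak L_2$, and put $\mathfrak W=\mathfrak R_2\circ\mathfrak L_1$. Then $\mathfrak L_1=\mathfrak W\cap\mathfrak L_2$ and $\mathfrak R_2=\mathfrak W\cap\mathfrak R_1$. Hence $(\mathfrak L_2,\mathfrak W,\mathfrak R_1)$ is a model structure if $\mathfrak W$ satisfies 2-out-of-3 [CM, §2.3].

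### 2.2 Cartesian maps and mates

Fix a gluing datum. A map of $\mathcal E$ is *vertical* if it lies above an identity. When a vertical map is called a cofibration, a fibration or a weak equivalence, this refers to its fiber.

A map $\rho:X\to Y$ above $v$ is *cartesian* if each $g:Z\to Y$ above a composite $vw$ equals $\rho h$ for a unique $h$ above $w$. Cocartesian maps are dual. When they exist, we write such lifts as $\rho_v:v^*Y\to Y$ and $\lambda_u:X\to u_!X$. For $t$ vertical, $v^*t$ is a pullback of $t$ in $\mathcal E$, and $u_!t$ is a pushout of $t$. We identify $(vw)^*$ with $w^*v^*$, and dually.

We call $p$ a *partial bifibration* if it has all cocartesian lifts of cofibrations and all cartesian lifts of fibrations. In that case, let $f$ lie above $qj$, with $j$ a cofibration and $q$ a fibration. There is a unique vertical $n$ with $f=\rho_q\,n\,\lambda_j$. All identities between mates below follow from this uniqueness.

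A *test square* $S=(v,u;u',v')$ consists of acyclic cofibrations $u,u'$ and acyclic fibrations $v,v'$ of $\mathcal B$ forming a commutative square
$$\begin{array}{ccc}A&\xrightarrow{\ v\ }&C\\ {\scriptstyle u'}\downarrow&&\downarrow{\scriptstyle u}\\ C'&\xrightarrow{\ v'\ }&B.\end{array}$$
In a partial bifibration, its *mate* at $Z\in\mathcal E_C$ is the vertical map $\mu^S_Z:u'_!v^*Z\to v'^*u_!Z$ defined by $\rho_{v'}\,\mu^S_Z\,\lambda_{u'}=\lambda_u\rho_v$. The square is *exact* if every $\mu^S_Z$ is a weak equivalence.

## 3 Relative gluings

**Definition 3.1.** A gluing is *relative* if it satisfies the following axioms.

- **(R1)** Given a commutative square in $\mathcal E$ from a left map to a right map, every filler of its image in $\mathcal B$ is the image of a filler.
- **(R2)** If $pf=qj$ with $j$ left and $q$ right, then $f=r\ell$ with $\ell$ a left map above $j$ and $r$ a right map above $q$.

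Without push and pull functors, we describe the candidate classes by lifting properties.

**Definition 3.2.** A *total left map* is a map above a left map of $\mathcal B$ which has the left lifting property in $\mathcal E$ against the right maps of all the fibers. *Total right maps* are defined dually.

By our convention this defines four classes: total cofibrations, total acyclic fibrations, total acyclic cofibrations and total fibrations. They contain the isomorphisms and are closed under composition and retracts. Every total acyclic cofibration is a total cofibration. A vertical total left map is a left map of its fiber, because any filler of a square in a fiber is vertical. The same holds for right maps.

Suppose that $f:X\to Y$ lies above $qj$. Let $\mathrm{Fact}(f;j,q)$ be the category of factorizations $X\xrightarrow{a}T\xrightarrow{b}Y$ of $f$ with $pa=j$ and $pb=q$. Its morphisms are the vertical maps under $X$ and over $Y$. When $j$ is left and $q$ is right, call such an object *projective* if $a$ is total left, and *injective* if $b$ is total right.

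Consider three conditions on the datum.

- **(Q)** Every vertical left map lifts in $\mathcal E$ against every vertical right map.
- **(Res)** Every map above a left map has the form $m\ell$, with $\ell$ total left and $m$ vertical. Every map above a right map has the form $rm$, with $r$ total right and $m$ vertical.
- **(Cnd)** If $pf=qj$ with $j$ left and $q$ right, then $\mathrm{Fact}(f;j,q)$ is nonempty and connected.

Condition (Q) says that vertical left and right maps are total. For a bifibration it says, by adjunction, that each $u_!\dashv u^*$ is Quillen. Condition (Res) implies that every object of $\mathrm{Fact}(f;j,q)$ receives a map from a projective object and maps to an injective one.

**Proposition 3.3.** *In a relative gluing, the left and right maps are the total ones. In particular there is at most one relative gluing. If it exists, then (Q), (Res) and (Cnd) hold.*

*Proof.* In any gluing, (Q) holds and the left and right maps are total. Conversely, let $f$ be total left. By (R2), $f=r\ell$ with $\ell$ left and $r$ a vertical right map. Since $f$ lifts against $r$, it is a retract of $\ell$, and so it is left. Right maps are treated dually.

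Condition (Res) is the case of (R2) where $j$ or $q$ is an identity. Axiom (R2) also shows that $\mathrm{Fact}(f;j,q)$ is nonempty. Given two objects $T,T'$, choose $P\to T$ and $T'\to I$ with $P$ projective and $I$ injective. Apply (R1) to the square from $X\to P$ to $I\to Y$, with the identity as filler in $\mathcal B$. This gives a zigzag $T\leftarrow P\to I\leftarrow T'$. ∎

**Lemma 3.4.** *If (Q), (Res) and (Cnd) hold, the total left and total right maps form a weak factorization system satisfying (R1) and (R2).*

*Proof.* Let $\mathcal K=\mathrm{Fact}(f;j,q)$, with $j$ left and $q$ right. Every morphism of $\mathcal K$ factors in $\mathcal K$ as a vertical left map followed by a vertical right map. By Definition 3.2, morphisms out of a projective object lift along right maps of $\mathcal K$. Dually, morphisms into an injective object extend along left maps of $\mathcal K$.

*Factorizations.* Since $\mathcal K$ is nonempty, it contains a morphism $P\to I$ from a projective to an injective object. Factor it as a left map $P\to Z$ followed by a right map $Z\to I$. By (Q), $Z$ is both projective and injective. This proves (R2).

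*Every projective $P$ maps to every injective $I$.* Say that $T$ is *linked* if $P$ and $T$ map to a common object $U$. Factoring $T\to U$ and lifting the map from $P$, we may then assume that $T\to U$ is left.

Let $T\to T'$ be a morphism. If $T'$ is linked, so is $T$. If $T$ is linked, choose $T'\to J$ with $J$ injective, and extend $T\to T'\to J$ along $T\to U$. We obtain $P\to U\to J\leftarrow T'$, so $T'$ is linked.

Since $P$ is linked and $\mathcal K$ is connected, $I$ is linked. The resulting left map $I\to U$ has a retraction, which gives $P\to U\to I$.

*Fillers.* Let $rx=y\ell$, with $\ell$ total left and $r$ total right, and let $h$ fill the image square. Write $h=h_2h_1$ with $h_1$ left and $h_2$ right. By (R2) we have total factorizations
$$x=r_1\ell_1\ \text{ above }\ h_2\circ(h_1\,p\ell),\qquad y=r_2\ell_2\ \text{ above }\ (pr\,h_2)\circ h_1.$$
In $\mathrm{Fact}(rx;\,h_1\,p\ell,\ pr\,h_2)$, the object $(\ell_2\ell,r_2)$ is projective and the object $(\ell_1,rr_1)$ is injective. So there is a vertical $k$ with $k\ell_2\ell=\ell_1$ and $rr_1k=r_2$. Then $r_1k\ell_2$ is a filler above $h$, which proves (R1).

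Since factorizations and fillers exist in $\mathcal B$, (F1) concludes the proof. ∎

**Example 3.5.** Suppose that $p$ is an isofibration and that fillers in $\mathcal B$ are unique, as they are in a poset or in a trivial structure. Then every gluing is relative. Axiom (R1) is clear. For (R2), factor $f$ in $\mathcal E$. The image is isomorphic to the given factorization, and we lift this isomorphism.

## 4 A Grothendieck construction for arbitrary functors

In §§4.1–4.3, the letter $\ell$ denotes a total acyclic cofibration, $r$ a total acyclic fibration, and $m,n$ vertical maps. The same applies to these letters with indices or primes.

### 4.1 Main theorem

The two homotopical conditions can be stated without transport functors.

- **(hCon)** If $m'\ell=\ell'm$, or if $m'r=r'm$, then $m$ is a weak equivalence if and only if $m'$ is one.
- **(hBC)** If $\ell r=r'm\ell'$, then $m$ is a weak equivalence.

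**Theorem 4.1.** *Let $p:\mathcal E\to\mathcal B$ be any functor, with model structures on $\mathcal B$ and on the fibers. A relative gluing exists if and only if (Q), (Res), (Cnd), (hCon) and (hBC) hold. It is then unique, and its left and right maps are the total ones.*

The proof goes through an exchange condition, of which (hCon) and (hBC) are special cases.

- **(hEx)** If $\ell mr=r'm'\ell'$, then $m$ is a weak equivalence if and only if $m'$ is one.

### 4.2 Proof, part I: necessity

Proposition 3.3 gives uniqueness, the description of the classes, and the first three conditions. In any gluing whose left and right maps are the total ones, the maps $\ell,\ell',r,r'$ are weak equivalences of $\mathcal E$. Moreover, a vertical map is a weak equivalence of $\mathcal E$ exactly when it is one in its fiber. So (hEx) follows from 2-out-of-3.

### 4.3 Proof, part II: sufficiency

For later use we work under a weaker hypothesis. It follows from (Q), (Res) and (Cnd) by Lemma 3.4.

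- **(P)** Condition (Q) holds, the total maps form two weak factorization systems, and every map above an acyclic fibration has the form $rm$.

Let $\mathfrak W_{\mathcal E}$ be the class of composites $r\ell$. A *presentation* of $f$ is a factorization $f=rm\ell$, and $m$ is its *core*.

Every $f$ above a weak equivalence has a presentation. Indeed, write $f=g\ell$ with $g$ a total fibration. Then $pg$ is an acyclic fibration, so $g=rm$.

Moreover, $f\in\mathfrak W_{\mathcal E}$ if and only if the core of *some* presentation is a weak equivalence. For the nontrivial direction, factor the core in its fiber and use (Q). We now replace "some" by "every".

**Lemma 4.2.** *Assume (P) and (hCon), and assume (hBC) in the cases where $\ell$ or $r$ is an identity. If $f\in\mathfrak W_{\mathcal E}$, the core of every presentation of $f$ is a weak equivalence.*

*Proof.* Let $f=r\ell=r'm\ell'$. Factor $m$ in its fiber as an acyclic cofibration followed by a fibration, and absorb the first factor into $\ell'$. We may thus assume that $m$ is a fibration. Then $r'm$ is a total fibration, so there is a map $h$ with
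$$h\ell=\ell',\qquad r'mh=r.$$
By 2-out-of-3 in $\mathcal B$, the map $ph$ is a weak equivalence. Choose a presentation $h=r_1n\ell_1$. Since $\ell'=r_1n(\ell_1\ell)$, the hypothesis shows that $n$ is a weak equivalence. Hence $h=r_2\ell_2$.

By (P), we can write $mr_2=r_3m'$. Then $r=(r'r_3)m'\ell_2$, so the hypothesis shows that $m'$ is a weak equivalence. By (hCon), so is $m$. ∎

**Proposition 4.3.** *Under (P) and (hEx), the total maps define a gluing with weak equivalences $\mathfrak W_{\mathcal E}$.*

*Proof.* Suppose that two of $f,g,gf$ lie in $\mathfrak W_{\mathcal E}$. Then all three lie above weak equivalences, and at least one of $f,g$ lies in $\mathfrak W_{\mathcal E}$.

Suppose first that $g=r_2\ell_2$, and choose a presentation $f=r_1m\ell_1$. Applying (hBC) to a presentation of $\ell_2r_1$, we get $\ell_2r_1=r_3\ell_3$. Choose a presentation $\ell_3m=r_4m'\ell_4$. Then
$$gf=(r_2r_3r_4)\,m'\,(\ell_4\ell_1).$$
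By (hEx), $m$ is a weak equivalence if and only if $m'$ is one. By Lemma 4.2, $f\in\mathfrak W_{\mathcal E}$ if and only if $gf\in\mathfrak W_{\mathcal E}$.

Suppose next that $f=r_1\ell_1$, and choose a presentation $g=r_2m\ell_2$. Write $\ell_2r_1=r_3\ell_3$ and $mr_3=r_4m'\ell_4$. Then $gf=(r_2r_4)m'(\ell_4\ell_3\ell_1)$. In the same way, $g\in\mathfrak W_{\mathcal E}$ if and only if $gf\in\mathfrak W_{\mathcal E}$.

Thus 2-out-of-3 holds, and (F2) gives a model structure. The functor $p$ preserves its three classes by construction. Its cofibrations and fibrations restrict to those of the fibers by (Q). Its weak equivalences do so by Lemma 4.2, since a vertical map is a core of itself. ∎

*End of the proof of Theorem 4.1.* By Lemma 3.4 and Proposition 4.3, it remains to deduce (hEx) from the five conditions. Let $f=\ell mr=r'm'\ell'$. Using (Res), (hBC) and (Res) in turn, write
$$mr=r_1m_1,\qquad \ell r_1=r_2\ell_2,\qquad \ell_2m_1=m_2\ell_3.$$
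By two applications of (hCon), $m$ is a weak equivalence if and only if $m_2$ is one. Since $f=r_2m_2\ell_3$, both $m_2$ and $m'$ are cores of $f$, and Lemma 4.2 concludes. ∎

### 4.4 Functors with partial lifts

When enough lifts exist, we can treat all gluings, without assuming them relative.

**Lemma 4.4.** *Suppose that (Q) holds and that $p$ has all cartesian lifts of fibrations.*

1. *For each fibration $v$, the functor $v^*$ preserves right maps.*
2. *The total right maps are the composites $\rho_q t$, with $q$ a right map of $\mathcal B$ and $t$ a vertical right map.*
3. *Total left maps lift against total right maps.*
4. *In every gluing, the left and right maps are the total ones.*

*Proof.* Pullbacks inherit right lifting properties, so (1) follows from (Q).

A cartesian map above a right map has the right lifting property against every map above a left map: choose a filler in $\mathcal B$ and use the universal property. So the composites in (2) are total right.

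Conversely, suppose that $\rho_qt$ is total right, with $t$ vertical. Take a square in the fiber from a left map to $t$, with bottom side $y$. Composing with $\rho_q$, we obtain a filler $k$, which is vertical and satisfies $\rho_qtk=\rho_qy$. Hence $tk=y$, and $t$ is right. This proves (2), and (3) follows.

In a gluing, left and right maps are total. By (3), total left maps therefore lift against all right maps, and so are left. The same argument applies to total right maps. ∎

**Corollary 4.5.** *A partial bifibration has a gluing if and only if (Q), (hCon′) and (hBC′) hold. The gluing is unique and relative.*

*Proof.* The maps $\lambda$ and $\rho$ provide (Res). The category $\mathrm{Fact}(f;j,q)$ has the initial object $j_!X$, so (Cnd) holds. By Lemma 4.4(4) and §4.2, the existence of any gluing implies (Q), (hCon) and (hBC). By Theorem 4.1, it remains to compare the two forms of the conditions under (Q).

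By Lemma 4.4(2) and its dual, total acyclic cofibrations have the form $k\lambda_u$ and total acyclic fibrations have the form $\rho_va$, where $k$ and $a$ are vertical weak equivalences. An equation $m'k\lambda_u=k'\lambda_um$ means that $m'k=k'\,u_!m$. Together with the dual remark, this shows that (hCon) is equivalent to (hCon′).

An equation as in (hBC) reads $(k\lambda_u)(\rho_va)=(\rho_{v'}a')\,m\,(k'\lambda_{u'})$. It lies above a test square $S$, and for the middle object $Z$ of its left-hand side it means that
$$a'\,m\,k'=v'^*(k)\circ\mu^S_Z\circ u'_!(a).\tag{1}$$
Under (hCon′), $m$ is therefore a weak equivalence if and only if $\mu^S_Z$ is one. Every mate arises in this way, with $k,a,k',a'$ identities. ∎

For bifibrations, this is the theorem of Cagne and Melliès. We can also drop the lifts on one side entirely.

**Theorem 4.6.** *Suppose that $p$ has all cartesian lifts of fibrations, for instance that it is a Grothendieck fibration. There is at most one gluing. It exists if and only if (Q) and (hEx) hold and every map factors as a total left map followed by a map above a right map. The dual statement also holds.*

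*Proof.* Uniqueness and necessity follow from Lemma 4.4(4) and §4.2. Conversely, write the second factor as $\rho_qt$ and factor $t$ in its fiber. This factors every map as a total left map followed by a total right map. Lemma 4.4 and (F1) now give (P), and Proposition 4.3 applies. ∎

## 5 Fewer squares over a model category

In this section, $\mathcal B$ is a model category and $p$ is a partial bifibration satisfying (Q). The fibers need not have limits or colimits.

A *retraction pair* $(s,q)$ consists of an acyclic cofibration $s$ and an acyclic fibration $q$ with $qs=1$. The mate of $(1,1;s,q)$ is the natural transformation $\theta:s_!\to q^*$ defined by $\rho_q\theta\lambda_s=1$.

For each object $C$ of $\mathcal B$, choose:

- an acyclic fibration $c_C:QC\to C$ with $QC$ cofibrant;
- an acyclic cofibration $d_C:C\to RC$ with $RC$ fibrant;
- one test square $S_C$ of the form $(c_C,d_C;u',v')$.

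**Theorem 5.1.** *A gluing exists if and only if the following hold.*

- **(hRet)** *For every retraction pair, $\theta:s_!\to q^*$ is pointwise a weak equivalence.*
- **(hRep)** *For every $C$, the functors $c_C^*$ and $(d_C)_!$ are homotopically conservative, and $S_C$ is exact.*

*Proof.* These are special cases of (hCon′) and (hBC′), so they are necessary. We now assume them and prove (hCon′) and (hBC′). The hypotheses are self-dual.

We use a form of Brown's factorization lemma [Br].

> $(\ast)$ If $k:F\to F'$ is an acyclic cofibration between fibrant objects, there is a map $k'$ such that both $k'$ and $k'k$ are first components of retraction pairs.

Indeed, choose a retraction $e$ of $k$. Factor $(1,e):F'\to F'\times F$ as an acyclic cofibration $k'$ followed by a fibration $(\pi',\pi)$. The maps $\pi'$ and $\pi$ are fibrations with $\pi'k'=1$ and $\pi k'k=1$, so they are acyclic.

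*Step 1: for a retraction pair, $s_!$ and $q^*$ are homotopically conservative.* By (hRet), the two functors send the same maps to weak equivalences. By Lemma 4.4(1) and its dual, $s_!$ preserves acyclic cofibrations and $q^*$ preserves acyclic fibrations. So both preserve weak equivalences.

Suppose that $s_!t$ is a weak equivalence. Write $t=t'i$, with $i$ a cofibration and $t'$ an acyclic fibration. Then $s_!i$ is an acyclic cofibration. Take a square in the fiber from $i$ to a fibration $g$, with horizontal sides $x,y$. The square from $s_!i$ to $q^*g$ with sides $\theta\circ s_!x$ and $\theta\circ s_!y$ has a filler $k$. Then $\rho_qk\lambda_s$ fills the first square. So $i$ is acyclic, and $t$ is a weak equivalence.

*Step 2: (hCon′) holds.* Call an acyclic cofibration $u$ *good* if $u_!$ is homotopically conservative. If $u'$ is good, then $u$ is good if and only if $u'u$ is. By Step 1 and $(\ast)$, acyclic cofibrations between fibrant objects are good.

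For a general $u:A\to B$, take a fibrant replacement of the pushout of $d_A$ and $d_Bu$. This gives acyclic cofibrations $k_1,k_2$ between fibrant objects with $k_1d_A=k_2d_Bu$. Since $k_1,k_2,d_A,d_B$ are good, so is $u$. Acyclic fibrations are treated dually.

*Step 3: test squares with $v=1$ or $u=1$ are exact.* Let $S=(1,u;u',v')$, so that $u=v'u'$. By lifting, there is $s:B\to C'$ with $su=u'$ and $v's=1$. Factor $(s,1):B\sqcup_AC'\to C'$ as a cofibration $(s_0,s_1)$ followed by an acyclic fibration $t$.

Then $s_0u=s_1u'$, and both $(s_0,v't)$ and $(s_1,t)$ are retraction pairs. Their transformations $\theta^0$ and $\theta^1$ satisfy
$$t^*(\mu^S_X)\circ\theta^1_{u'_!X}=\theta^0_{u_!X},$$
since each side is the vertical map $n$ with $\rho_{v't}\,n\,\lambda_{s_0u}=\lambda_u$. By (hRet) and Step 2, $\mu^S_X$ is a weak equivalence. The case $u=1$ is dual.

*Step 4: pasting.* By Step 3 and equation (1), Lemma 4.2 applies. So a test square is exact if and only if $\lambda_u\rho_v:v^*Z\to u_!Z$ lies in $\mathfrak W_{\mathcal E}$ for all $Z$. Exactness thus depends only on $(v,u)$. Every such pair can be completed to a test square, so we may speak of *exact pairs*.

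Let $S=(v,u;u',v')$ and $T=(w,u';u'',w')$ be test squares. The mate of $(vw,u;u'',v'w')$ is $w'^*(\mu^S_Z)\circ\mu^T_{v^*Z}$. With Step 2, this gives the first of the following rules. The second is dual.

- (a) If $(w,u')$ is exact, then $(v,u)$ is exact if and only if $(vw,u)$ is.
- (b) If $(v',k)$ is exact, then $(v,u)$ is exact if and only if $(v,ku)$ is.

*Step 5: $(v,u)$ is exact if $v$ is a map between cofibrant objects, or $u$ is a map between fibrant objects.* Suppose first that $(s,v)$ is a retraction pair. The mate of $(1,u;u's,v')$ is $\mu^S_Z\circ u'_!(\theta_Z)$, so $(v,u)$ is exact by (hRet) and Steps 2 and 3.

If $v$ is a map between cofibrant objects, the dual of $(\ast)$ gives $w$ such that $w$ and $vw$ are second components of retraction pairs. Rule (a) then applies. The other case is dual.

*Step 6: all pairs are exact.* Let $c:A\to C$ be an acyclic fibration with $A$ cofibrant. A cofibrant replacement of $A\times_CQC$ gives acyclic fibrations $w,w'$ between cofibrant objects with $cw=c_Cw'$. By Step 5 and (a), $(c,u)$ is exact if and only if $(c_C,u)$ is.

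By the dual statement and (hRep), $(c,d)$ is exact whenever $c$ has cofibrant source and $d$ has fibrant target.

Now let $(v,u;u',v')$ be a test square with $A$ cofibrant. Then $C'$ is cofibrant, so $(v',d_B)$ and $(v,d_Bu)$ are exact. By (b), so is $(v,u)$.

For an arbitrary test square, this shows that $(c_A,u')$ and $(vc_A,u)$ are exact. By (a), so is $(v,u)$. ∎

**Corollary 5.2.** *If every object of $\mathcal B$ is fibrant or cofibrant, a gluing exists if and only if (hCon′) and (hRet) hold. If every object is both fibrant and cofibrant, a gluing exists if and only if (hRet) holds.*

*Proof.* For $C$ cofibrant, choose $c_C=1$ and $S_C=(1,d_C;d_C,1)$, whose mate is invertible. For $C$ fibrant, make the dual choice. When $C$ is both, take $c_C=d_C=1$. ∎

The first case includes simplicial sets and topological spaces. The second includes $\mathsf{Cat}$ with its folk model structure.

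## 6 Illustrations

### 6.1 Reedy model structures without limits

Let $\mathcal M$ be a model structure in which cofibrations have pushouts, and fibrations have pullbacks, along arbitrary maps. Exact model structures [Gi] are examples, since their cofibrations are admissible monomorphisms and their fibrations are admissible epimorphisms.

Let $\mathcal R$ be a Reedy category with degrees in $\mathbb N$. Assume that each object is the target of finitely many maps of $\mathcal R^+$ and the source of finitely many maps of $\mathcal R^-$. Both $\Delta$ and $\Delta^{\mathrm{op}}$ qualify.

Latching and matching objects may not exist in $\mathcal M$. We compute them in the category $\widehat{\mathcal M}$ of presheaves on $\mathcal M$ which send pushouts of cofibrations to pullbacks. This is a small orthogonality class, hence reflective, complete and cocomplete [AR, Theorem 1.39]. The Yoneda embedding into $\widehat{\mathcal M}$ preserves limits and pushouts of cofibrations. We identify $\mathcal M$ with its essential image.

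Call $f:X\to Y$ in $[\mathcal R,\mathcal M]$ *Reedy left* if each map $X_r\sqcup_{L_rX}L_rY\to Y_r$ lies in $\mathcal M$ and is a left map there. Define *Reedy right* maps dually.

**Theorem 6.1.** *The Reedy left and right maps define a model structure on $[\mathcal R,\mathcal M]$ whose weak equivalences are pointwise.*

*Proof.* Let $\mathcal R_n$ be the full subcategory on the objects of degree less than $n$. We first adapt the standard filtration of latching objects (see [RV]).

> $(\dagger)$ Let $u:A\to B$ be Reedy left in $[\mathcal R_n,\mathcal M]$, let $r$ have degree $n$, and let $L_rA\to N$ be a map with $N\in\mathcal M$. Then $N\to N\sqcup_{L_rA}L_rB$ is a left map of $\mathcal M$.

List the nonidentity maps $s_i\to r$ of $\mathcal R^+$ by nondecreasing degree of the source. Let $I_i$ be the full subcategory of the latching category on the first $i$ of them, and put
$$N_i=N\sqcup_{\operatorname{colim}_{I_i}A}\operatorname{colim}_{I_i}B.$$
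A map out of $N_i$ consists of maps out of $N_{i-1}$ and $B_{s_i}$ which agree on $A_{s_i}$ and on $L_{s_i}B$. So $N_{i-1}\to N_i$ is a pushout of the relative latching map of $u$ at $s_i$. By induction it is a left map of $\mathcal M$. The list is finite, so $(\dagger)$ follows.

We now prove the theorem for $\mathcal R_n$ by induction, the case $n=0$ being trivial. By [CM, §5.1], the restriction $[\mathcal R_{n+1},\widehat{\mathcal M}]\to[\mathcal R_n,\widehat{\mathcal M}]$ is a bifibration. Its fiber over $A$ consists of families of factorizations $L_rA\to X_r\to M_rA$ of the canonical maps, for $r$ of degree $n$. Moreover $(u_!X)_r=X_r\sqcup_{L_rA}L_rB$, and dually. By $(\dagger)$ and its dual,
$$p:[\mathcal R_{n+1},\mathcal M]\to[\mathcal R_n,\mathcal M]$$
is a partial bifibration.

Define the three classes in each fiber componentwise. For vertical maps, factorizations and fillers chosen in $\mathcal M$ automatically respect the maps from latching objects and to matching objects. This gives model structures on the fibers, and it proves (Q). The total maps are the Reedy maps, by Lemma 4.4(2) and its dual.

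By $(\dagger)$ and its dual, total acyclic cofibrations and total acyclic fibrations are weak equivalences at each object of degree $n$. So (hCon) and (hBC) follow from 2-out-of-3 in $\mathcal M$, and Theorem 4.1 gives a relative gluing. For the same reason, a map above a weak equivalence is pointwise a weak equivalence exactly when its cores are. So the weak equivalences are pointwise, and the induction is complete.

Finally, all the classes in $[\mathcal R,\mathcal M]$ are detected by restriction to the $\mathcal R_n$. By (R1) and (R2), fillers and factorizations can be extended one degree at a time, and (F1) concludes. ∎

### 6.2 Sharpness

Let $\mathcal V$ be the category of vector spaces over a field $k$. Take the injections as cofibrations, the surjections as fibrations, and all maps as weak equivalences.

The category $\mathcal N$ of $k[\varepsilon]/(\varepsilon^2)$-modules has two model structures with the injections as cofibrations:

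- the stable structure $\mathcal N_1$, whose fibrations are the surjections [Ho, §2.2];
- the structure $\mathcal N_2$, in which all maps are weak equivalences and the fibrations are the acyclic fibrations of $\mathcal N_1$.

The forgetful functor $U:\mathcal N\to\mathcal V$ is an isofibration with discrete fibers, and both structures are gluings. They differ, since $0\to k$ is not a stable equivalence.

**Proposition 6.2.** *None of the five conditions of Theorem 4.1 follows from the other four.*

*Proof.* Over the basis $\mathbf 2=\{0\to1\}$, condition (Cnd) always holds, because $j$ or $q$ is an identity. If $\mathbf 2$ has the trivial structure, (hCon) and (hBC) follow from 2-out-of-3 in the fibers. Bifibrations always satisfy (Res) and (Cnd). In each example below, only the indicated condition fails.

*(Q).* Over the trivial structure on $\mathbf 2$, take the bifibration given by an adjunction of model categories which is not Quillen.

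*(Res).* Over the same basis, take the chain $\bot<\dots<x_2<x_1<x_0$, with only $\bot$ above $0$. In the fibers, let all maps be acyclic fibrations and only the identities be cofibrations. No map $\bot\to x_n$ is a total cofibration, since it does not lift against $x_{n+1}\to x_n$.

*(Cnd).* Take $U$. Its fibers are discrete, so the other four conditions hold. There is no relative gluing, since injections of modules do not lift against all surjections.

*(hCon).* Let $0\to1$ be an acyclic cofibration. Take the bifibration $\{x<y<z\}\to\mathbf 2$ with $x,y$ above $0$ and $z$ above $1$, and give the fibers trivial structures. The push functor is not conservative. Condition (hBC) holds because the total acyclic fibrations, the vertical total acyclic cofibrations and the maps above $1$ are all identities.

*(hBC).* Take the codomain bifibration of $\mathcal V$, with trivial structures on the slices. Postcomposition is conservative, and so is pullback along a surjection. For the retraction pair $0\to k\to0$, however, $\theta$ is the inclusion $X\to X\oplus k$. ∎

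The last two examples also show that (hRet) and the conservativity in (hRep) are needed in Theorem 5.1.

The squares $S_C$ are needed too. Let $\mathcal B$ be the four-element lattice drawn in §2.2, with $u,u'$ as its only nonidentity cofibrations and $v,v'$ as its only nonidentity fibrations. Put $\mathcal V$ above $A,C,C'$ and $\mathcal V\times\mathcal V$ above $B$, now with trivial structures. Let the push functors be identities and diagonals. Then (hCon′) and (hRet) hold, but the mate is the diagonal $Z\to Z\times Z$.

We finally show that Theorem 4.1 has no analogue for unrestricted gluings. Regard a gluing datum as a first-order structure, with predicates for the given classes of maps. The criterion of Theorem 4.1 is a first-order sentence, because zigzags of length three suffice in (Cnd) by the proof of Proposition 3.3.

**Theorem 6.3.** *No first-order sentence characterizes the existence of a gluing, even among data for which $p$ is an isofibration.*

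*Proof.* Let $P$ be a poset with two distinct maximal elements $a,b$, which we call *marked*. Put $\mathcal E=P\times\mathcal N$. Let $\mathcal B\subseteq P\times\mathcal V$ be the full subcategory on the pairs $(x,V)$ such that $V=0$ if $x$ is marked. Define an isofibration by $p(x,X)=(x,UX)$ for $x$ unmarked, and $p(x,X)=(x,0)$ for $x$ marked.

Let all maps of $\mathcal B$ be weak equivalences. A map $(x,V)\to(y,W)$ is a cofibration if $y$ is marked or $V\to W$ is injective. It is a fibration if $x=y$ and $V\to W$ is surjective. This is a model structure by (F1): fibrations with marked target are identities, and elsewhere one lifts and factors in $\mathcal V$.

Give the fibers over $(a,0)$ and $(b,0)$ the structures $\mathcal N_1$ and $\mathcal N_2$. The other fibers are discrete. We claim that a gluing exists if and only if $a$ and $b$ lie in different connected components of $P$.

Suppose that they do. Give each component of $P$ the structure in which all maps are acyclic cofibrations. Take its product with $\mathcal N_1$ if it contains $a$, and with $\mathcal N_2$ otherwise. The result is a gluing.

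Conversely, in any gluing the fibrations have an identity as their $P$-component. The maps $(x\le y,1_X)$ lift against all such maps, so they are acyclic cofibrations. By 2-out-of-3, whether $(1_x,\,0\to k)$ is a weak equivalence depends only on the component of $x$. It is one at $b$ and is not one at $a$, which proves the claim.

Now let $P_n$ be a zigzag of length $2n$ with maximal endpoints $a,b$. None of the corresponding data has a gluing. A nonprincipal ultraproduct of these data is given by the same construction, applied to the ultraproduct of the $P_n$ and to the ultrapowers of $U$, $\mathcal N_1$ and $\mathcal N_2$.

In this ultraproduct, $a$ and $b$ lie in different components. By Łoś's theorem, the ultrapowers of $\mathcal N_1$ and $\mathcal N_2$ are still gluings along the ultrapower of $U$. So the product construction above gives a gluing. By Łoś's theorem again, a sentence which fails for every $n$ fails in the ultraproduct, and thus cannot express the existence of a gluing. ∎

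### 6.3 Comparison with the conditions of Harpaz and Prasma

Harpaz and Prasma assume that every weak equivalence of $\mathcal B$ induces a Quillen equivalence. They also assume that $u_!$ and $v^*$ preserve weak equivalences when $u$ is an acyclic cofibration and $v$ is an acyclic fibration. Their first assumption is not necessary for a gluing to exist [CM, §5.3]. Condition (hRet) is exactly the restriction of their assumptions to retraction pairs.

**Proposition 6.4.** *Let $p$ be a bifibration satisfying (Q), whose basis and fibers are model categories. Then (hRet) holds if and only if, for every retraction pair $(s,q)$, the functors $s_!$ and $q^*$ preserve weak equivalences and $q_!\dashv q^*$ is a Quillen equivalence.*

*Proof.* Assume (hRet), and let $s:A\to C$. Preservation of weak equivalences is Step 1 in the proof of Theorem 5.1.

Factor the fold map $C\sqcup_AC\to C$ as a cofibration $(i_0,i_1)$ followed by an acyclic fibration $\sigma$. Lifting against $q$ gives a map $H$ with $Hi_0=1$ and $Hi_1=sq$. Both $(i_0,\sigma)$ and $(i_1,\sigma)$ are retraction pairs, so the derived functors satisfy
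$$\mathbf L(i_0)_!\cong\mathbf R\sigma^*\cong\mathbf L(i_1)_!.$$
Composing with $\mathbf LH_!$ gives $1\cong\mathbf Ls_!\,\mathbf Lq_!$. Since $qs=1$, we also have $\mathbf Lq_!\,\mathbf Ls_!\cong1$. Hence $\mathbf Lq_!$ is an equivalence.

Conversely, let $X$ be cofibrant, with fibrant replacement $e:X\to X'$. The map $q^*(e)\,\theta_X$ is adjoint to the weak equivalence $q_!s_!X\cong X\to X'$. Since $s_!X$ is cofibrant and $X'$ is fibrant, it is a weak equivalence. As $q^*(e)$ is one too, so is $\theta_X$. The case of an arbitrary $X$ follows by naturality along a cofibrant replacement. ∎
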